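\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Azimuthal instability of parametrically driven
two-dimensional solitons with any number of nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Instability of parametrically driven solitons with any number of nodes}
\institute{}
\maketitle

\begin{abstract}
Numerical computations indicate that the one- and two-node solitons of
the parametrically driven damped nonlinear Schr\"odinger equation on the
plane are unstable. We prove linear and nonlinear instability for any
number $n\ge1$ of nodes and all values of the driving and damping.
Throughout the range where the zero background is stable, the soliton has
at least $n(n+1)/2$ real unstable azimuthal eigenvalues, and its largest
growth rate increases at least linearly with $n$. The unstable azimuthal
numbers end at a cut-off which is independent of the driving and damping
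and is asymptotic to $\sqrt3\,\pi n$. Inside the same range,
radially-symmetric instabilities can only be oscillatory.
\end{abstract}

{\bf 1.} Shaken granular layers and suspensions can sustain isolated
pulsating humps known as oscillons \cite{exp}. In a weakly damped medium
near parametric resonance, the envelope of such a hump is modelled by the
parametrically driven, damped nonlinear Schr\"odinger (NLS) equation.
Barashenkov, Alexeeva and Zemlyanaya \cite{BAZ} found that strong damping
stabilises its bell-shaped planar soliton, but not the solitons with nodes.
Alexeeva and Zemlyanaya \cite{AZ} computed the spectra of the one- and
two-node solitons in detail. They found real unstable eigenvalues with
azimuthal numbers $3,\dots,5$ and $3,\dots,10$, respectively. These
conclusions are numerical. Recent analytical work on the equation deals
with nodeless solitons, in arbitrary dimension \cite{CN} or on the line
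\cite{HS}. We know of no proof of the instability reported in
\cite{BAZ,AZ}, even for one node.

For undriven NLS equations, the instability of higher bound states has
long been studied by numerical and approximate methods \cite{higher}.
The usual picture is that a wide ring inherits the transverse instability
of the line soliton \cite{ZR}; Mizumachi \cite{Miz} made this rigorous for
vortices of large spin. Jones and Grillakis \cite{JG} showed that real
eigenvalues arise when the two operators of the linearised problem have
different numbers of negative directions. With the driver on, neither of
these operators dominates the other, and the difference has to be
established by quantitative estimates.

Here we obtain such estimates for each ring of the soliton, whether wide or
not. They prove the instability for all numbers of nodes and all parameter
values, and determine the range of unstable azimuthal numbers for large $n$.

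\medskip
{\bf 2.} The equation in question is
\begin{equation}
i\psi_t+\nabla^2\psi+2|\psi|^2\psi-\psi=h\psi^*-i\gamma\psi,
\qquad {\bf x}\in\mathbb R^2, \label{nls}
\end{equation}
with $h>0$ and $0\le\gamma\le h$. Its $n$-node soliton is
$$
\psi_n=\frac{\cal A}{\sqrt2}\,e^{-i\theta}Q({\cal A}r),\qquad
{\cal A}^2=1+\sqrt{h^2-\gamma^2},\qquad
\theta=\frac12\arcsin\frac\gamma h ,
$$
where $Q$ solves
\begin{equation}
Q''+\frac1rQ'-Q+Q^3=0,\qquad Q'(0)=Q(\infty)=0, \label{master}
\end{equation}
and has exactly $n$ zeros $z_1<\dots<z_n$. Such solutions exist for every
$n$ \cite{JK}. They decay exponentially, with $Q'/Q\to-1$. We do not need
their uniqueness: $Q$ denotes any one of them, with $n\ge1$.

\medskip
{\bf 3.} We perturb $\psi_n$ by $e^{-i\theta}(u+iv)$ and use
${\cal A}{\bf x}$ and ${\cal A}^2t$ as new space and time variables.
Let $\cal L$ be the generator of the linearised flow. For $u$ and $v$
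proportional to $e^{\nu t}\cos m\varphi$ or $e^{\nu t}\sin m\varphi$
(the ``sector $m$''), its eigenvalue problem is
\begin{equation}
B_mv=\nu u,\qquad A_mu=-(\nu+2\Gamma)v. \label{EV}
\end{equation}
Here $\Gamma=\gamma/{\cal A}^2$, $\epsilon=2\sqrt{h^2-\gamma^2}/{\cal A}^2$ and
$$
A_m=L_m-3Q^2,\quad B_m=L_m-Q^2-\epsilon,\quad
L_m=-\frac{d^2}{dr^2}-\frac1r\frac d{dr}+\frac{m^2}{r^2}+1 .
$$
The zero background is stable for $\epsilon\le1$, that is, for
$h\le\sqrt{1+\gamma^2}$. We write
$\langle f,g\rangle=\int_0^\infty fg\,r\,dr$, and $A_m[u]$, $B_m[v]$ for the
quadratic forms. Allowing $m$ to be real for a moment, we define the cut-off
$$
a=\inf\{m>0:\ A_m\ge0\}.
$$
It depends on $Q$ only. The letters $c$ and $C$ denote positive absolute
constants, which may change from line to line.

\begin{theorem}
Let $n\ge1$. In (a)--(d) assume that $0\le\epsilon\le1$.
\begin{itemize}
\item[(a)] If $0<\epsilon<1$, the sector $m=0$ has no real eigenvalue $\nu>0$.
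\item[(b)] We have $a>2n+1$. The sectors $m\ge a$ have no eigenvalue with
${\rm Re}\,\nu>0$. A real eigenvalue $\nu>0$ exists in every sector with
$\sqrt{(a^2+1)/2}<m<a$, and there is at least one such sector. It also
exists in every sector with $200\le m<a$.
\item[(c)] The sectors $m\ge3$ contain at least $n(n+1)/2$ positive
eigenvalues of $\cal L$, counted with algebraic multiplicity (cosine and sine
modes both count).
\item[(d)] One of these satisfies $\nu\ge\sqrt{\Gamma^2+c^2n^2}-\Gamma$.
\item[(e)] As $n\to\infty$, we have $z_n/n\to\pi$ and $a/n\to\sqrt3\,\pi$.
\item[(f)] For all $h>0$ and $0\le\gamma\le h$, the family of translates of
$\psi_n$ is Lyapunov unstable in $H^2(\mathbb R^2)$ under the flow of
(\ref{nls}).
\end{itemize}
\end{theorem}

{\bf 4.} We begin with the shape of the soliton. Put $z_0=0$,
$z_{n+1}=\infty$ and $\Omega_j=(z_j,z_{j+1})$. The zone $\Omega_0$ is the core,
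and the zones with $j\ge1$ are the rings. By (\ref{master}),
$$
E(r)\equiv\tfrac12Q'^2-\tfrac12Q^2+\tfrac14Q^4
=\int_r^\infty Q'^2\,\frac{dr}r>0 .
$$
Let a dot denote the derivative in $s=\ln r$, and set $Y=r^2Q^2$,
$\sigma=\dot Q/Q$. Then
\begin{equation}
\dot Y=2(1+\sigma)Y,\quad \dot\sigma=-KY,\quad
K=1-\frac1{Q^2}+\frac{\sigma^2}Y=\frac12+\frac{2E}{Q^4}>\frac12 . \label{K}
\end{equation}
Thus $\sigma$ decreases from $+\infty$ to $-\infty$ across a ring, and from
$0$ to $-\infty$ across the core. In each zone $|Q|$ has a single maximum
$\alpha_j$, at the crest $r_j$ where $\sigma=0$ (with $r_0=0$). Since $E$ is
positive and decreasing, $\alpha_0>\dots>\alpha_n>\sqrt2$. Likewise $Y$ has a
single maximum $\beta_j^2$, at the point $r_j^*$ where $\sigma=-1$.

On $\Omega_j$ we use the mass $\mu=\int_{z_j}^rQ^2r\,dr$ as a coordinate. It
runs from $0$ to some $M_j$, and $d\mu=Y\,ds$. The function $Y$ vanishes at
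both ends, and
\begin{equation}
Y_\mu=2(1+\sigma),\qquad Y_{\mu\mu}=-2K<-1 . \label{concave}
\end{equation}
The $\mu$-derivative of $Y+2(1+\sigma)^2$ is $2(1+\sigma)(1-2K)$, so
\begin{equation}
Y+2(1+\sigma)^2\ge\beta_j^2\quad\mbox{on }\Omega_j. \label{beta}
\end{equation}
In particular $\beta_j^2\le r_j^2\alpha_j^2+2$ and $\beta_0^2\le2$.
The stability properties of a zone will be governed by the mean value
$$
\bar Y_j=\frac1{M_j}\int_0^{M_j}Y\,d\mu=\frac1{M_j}\int_{\Omega_j}Y^2ds
<\beta_j^2 .
$$

Let $Q_j$ equal $Q$ on $\Omega_j$ and zero elsewhere. Integration by parts
gives, for smooth $g$,
$$
A_m[gQ_j]=\int_{\Omega_j}Q^2\big(\dot g^2+(m^2-2Y)g^2\big)\,ds .
$$
Taking $g=r$, we find
\begin{equation}
A_m[rQ_j]=M_j(m^2+1-2\bar Y_j),\quad\mbox{whence}\quad
a^2\ge2\bar Y_j-1 . \label{Ay}
\end{equation}
A second family of trial functions comes from the identity
$A_0Q^2=-3Q^2-4E$:
\begin{equation}
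A_m[Q_j^2]=\int_{\Omega_j}Q^4(m^2-r^2-Y-2\sigma^2)\,ds
<\int_{\Omega_j}Q^4(m^2-3r^2)\,ds . \label{Aq}
\end{equation}
(For $j=0$ we use this only with $m=0$.)

To bound $B_m$ from below, note that $Y\ge\mu(M_j-\mu)/2$ by (\ref{concave}).
If $\bar v$ is the mean of $v$ over $(0,M_j)$, the Cauchy--Schwarz inequality
gives
\begin{align*}
\int(v-\bar v)^2d\mu
&=\frac1{M_j}\iint_{\mu_1<\mu_2}\big(v(\mu_2)-v(\mu_1)\big)^2d\mu_1d\mu_2\\
&\le\int\frac{\mu(M_j-\mu)}2\,v_\mu^2\,d\mu\le\int_{\Omega_j}\dot v^2ds .
\end{align*}
(This is a one-dimensional form of Lichnerowicz's eigenvalue estimate, $K$
being the curvature of the metric $Q^2d{\bf x}^2$.) Adding up the zones,
\begin{equation}
B_m[v]\ge(1-\epsilon)\|v\|^2+\sum_{j=0}^n
\Big(m^2\int_{\Omega_j}v^2ds-\frac{\langle Q_j^2,v\rangle^2}{M_j}\Big).
\label{B}
\end{equation}
Since $\langle Q_j^2,v\rangle=\int_{\Omega_j}Yv\,ds$, we also have
\begin{equation}
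\langle Q_j^2,v\rangle^2/M_j\le\bar Y_j\int_{\Omega_j}v^2ds . \label{CS}
\end{equation}

\medskip
{\bf 5.} We treat the radially-symmetric perturbations first. Let $U$ be
spanned by $Q_0^2,\dots,Q_n^2$ and $W$ by $Q_0,\dots,Q_n$. By (\ref{Aq}), $A_0$
is negative on $U$. By (\ref{B}), $B_0\ge1-\epsilon$ on $U^\perp$. By
(\ref{master}), $B_0[v]=-\epsilon\|v\|^2$ on $W$. We claim that $A_0\ge0$ on
$W^\perp$.

By density we may take $u\in W^\perp$ smooth and of compact support. The
integral in $\eta=2Y^{-1}\int_0^rQu\,r\,dr$ vanishes to second order at each
node and at the origin, and vanishes for large $r$. Hence $\eta$ is smooth
and of compact support. We have $u=\eta D+\frac12\zeta Q$, where
$\zeta=\dot\eta$ and $D=Q+\dot Q$ is the scaling mode. Using $A_0D=-2Q$ and
$2r^2QD=\dot Y$, we obtain
\begin{align*}
A_0[\eta D]&=\int(D^2\zeta^2+2Y\eta\zeta)\,ds,\qquad
A_0[\zeta Q]=\int Q^2(\dot\zeta^2-2Y\zeta^2)\,ds,\\
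\langle A_0(\eta D),\zeta Q\rangle&=\int\Big(-2Y\eta\zeta
+\tfrac12(\dot QD-3Q\dot D)\zeta^2\Big)ds .
\end{align*}
With $D=(1+\sigma)Q$ and (\ref{K}), these add up to
\begin{align*}
A_0[u]&=\int Q^2\Big(\tfrac14\dot\zeta^2
+\big[1+\sigma+\tfrac12(3K-1)Y\big]\zeta^2\Big)ds\\
&=\frac14\int Q^2\Big((\dot\zeta-2\zeta)^2+2(3K-1)Y\zeta^2\Big)ds\ge0 .
\end{align*}

Now let $(u,v)$ be a real solution of (\ref{EV}) with $m=0$, $\nu>0$ and
$0<\epsilon<1$. The matrix $\langle Q_i^2,Q_j\rangle$ is diagonal and
invertible, so we can write $u=u_-+u_+$ and $v=v_-+v_+$ with $u_-\in U$,
$u_+\in W^\perp$, $v_-\in W$, $v_+\in U^\perp$. Put
$\chi=\langle u_+,v_+\rangle-\langle u_-,v_-\rangle$. Testing (\ref{EV}) with
$v_+-v_-$ and $u_+-u_-$ gives
$$
\nu\chi=B_0[v_+]-B_0[v_-]\ge0,\qquad
-(\nu+2\Gamma)\chi=A_0[u_+]-A_0[u_-]\ge0 .
$$
Hence $\chi=0$. The first relation then forces $v=0$, and so $u=0$. This
proves (a).

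\medskip
{\bf 6.} Eqs.(\ref{Ay}), (\ref{B}) and (\ref{CS}) single out the azimuthal
numbers in the {\it window\/} of the $j$th ring,
\begin{equation}
\bar Y_j<m^2<2\bar Y_j-1 . \label{window}
\end{equation}
The intervals $\big((m^2+1)/2,\,m^2\big)$ with $m=3,4,\dots$ cover
$(5,\infty)$. So the window contains an integer $m\ge3$ as soon as
$\bar Y_j>5$. We now show that this is always so. Let $\xi_j$ be the $j$th
positive zero of the Bessel function $J_1$. Recall that $\xi_1>3.83$ and
$\xi_{j+1}-\xi_j>\pi$, so that $\xi_j>3.14j+0.69$.

\begin{lemma}
For $j\ge1$ we have $r_j^2\alpha_j^2>\xi_j^2/2$,
$\ \beta_j^2>r_j^2\alpha_j^2+\frac79$ and
$\ \bar Y_j>\frac23r_j^2\alpha_j^2+\frac17$. In particular,
$r_j^2\alpha_j^2>7.33$, $\ \beta_j^2>8.1$ and $\ \bar Y_j>5.03$.
\end{lemma}

\begin{proof}
Put $\omega=r(1+4E)^{1/4}$ and $Z=Y-r^2$. Then $\omega^4=2r^4Q'^2+Z^2$ and
\begin{equation}
\frac{\dot\omega}\omega=\frac12\Big(1+\frac{Z^2}{\omega^4}\Big). \label{omega}
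\end{equation}
Since $2Z\le\omega^2+Z^2/\omega^2$, it follows that
$-\dot\sigma=Z+\sigma^2\le(\omega^2+2\sigma^2)\,\dot\omega/\omega$.
Write $\sigma=-\tan\vartheta$, with $\vartheta$ continuous and equal to $j\pi$
at $r_j$. Then
$$
\omega\,\frac{d\vartheta}{d\omega}\le\omega^2\cos^2\vartheta+2\sin^2\vartheta .
$$
Equality holds for the increasing angle $\Theta(\omega)$ defined by
$\Theta(0)=0$ and
$-\tan\Theta=\frac\omega2\frac d{d\omega}\ln|J_0(\sqrt2\,\omega)|$, and this angle
equals $j\pi$ at $\omega=\xi_j/\sqrt2$. Both angles are $O(\omega^2)$ at the
origin, so Gronwall's inequality applies there and gives
$\vartheta\le\Theta$. Therefore
\begin{equation}
r_j^2(\alpha_j^2-1)=\omega^2(r_j)\ge\xi_j^2/2 . \label{bessel}
\end{equation}

Next we locate the monotonicity intervals of $K$ in the ring. With
$N=4rE+QQ'$ one finds
$$
K'=-\frac{2\sigma N}{r^2Q^4},\qquad
N'=-Q^2\Big(1+\frac{\sigma(\sigma+1)}{r^2}\Big).
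$$
Where $\sigma\ge0$, clearly $N>0$. Where $\sigma\le-1$, the function $N$
decreases to $N(z_{j+1})\ge0$, so again $N>0$. Thus $K$ decreases on
$(z_j,r_j)$ and increases on $(r_j^*,z_{j+1})$.

On these two flanks we use an elementary fact. If $g(\ell)=0$ and $g_{xx}$ is
nonincreasing on $[0,\ell)$, then $(g(x)-g(0)-g_x(0)x)/x^2$ is nonincreasing.
Comparing it with its value at $\ell$ gives
\begin{equation}
\int_0^\ell g\,dx\ge\tfrac23g(0)\,\ell+\tfrac16g_x(0)\,\ell^2 . \label{parab}
\end{equation}
Let $\mu_c$, $Y_c$, $K_c$ be the values at the crest. We have $Y_c>7$ and
$\frac12<K_c<1$. We integrate $f=Y-\frac23Y_c-\frac17$ over the three parts
of the ring.

On the inner flank take $g(x)=Y(\mu_c-x)$, so that $g_x(0)=-2$. Since
$K\ge K_c$ there, $0=g(\mu_c)\le Y_c-2\mu_c-K_c\mu_c^2$. With (\ref{parab})
this gives
$$
\int f\,d\mu\ge-\frac{\mu_c^2}3-\frac{\mu_c}7\ge-\frac{Y_c}{3K_c}.
$$
Between $r_j$ and $r_j^*$ use $x=-\sigma\in[0,1]$, so that $d\mu=dx/K$. By
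(\ref{K}), $K\le K_c+x^2/Y_c\le\frac97K_c$. Hence
$Y-Y_c\ge7(2x-x^2)/(9K_c)$, which gives $\beta_j^2>Y_c+\frac79$. Writing
$f=\frac13Y_c+(Y-Y_c)-\frac17$, we get
$$
\int f\,d\mu\ge\Big(\frac{Y_c}{3K_c}-\frac1{9K_c^2}\Big)
+\frac{98}{243K_c^2}-\frac27>\frac{Y_c}{3K_c},
$$
because $\frac{71}{243}>\frac27$. On the outer flank, (\ref{parab}) shows that
the mean of $Y$ is at least $\frac23\beta_j^2$, so $\int f\,d\mu>0$. The sum
of the three integrals is positive. \qed
\end{proof}

Lemma 1 and (\ref{Ay}) give $a^2>\frac23\xi_n^2-\frac57>(2n+1)^2$. Moreover,
the interval of $m$ defined by (\ref{window}) is longer than
$(\sqrt2-1)\xi_j/\sqrt3-\frac16>0.7j$. For $j=1$ we already know that it
contains an integer. Consequently
\begin{equation}
\mbox{the window of the $j$th ring contains at least $j/2$ integers, all $\ge3$.}
\label{count}
\end{equation}
The next lemma shows that the windows of large neighbouring rings overlap.

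\begin{lemma}
Let $j\ge1$ and $\delta_j=(1-2/\alpha_j^2)^{1/2}$. Then
$\delta_j>1/(2\beta_j)$ and $r_j-r_{j-1}\le\pi+2\ln(5/\delta_j)$.
If $\beta_j\ge200$, then $j\ge2$ and $2\bar Y_{j-1}-1>\bar Y_j$.
\end{lemma}

\begin{proof}
We drop the index of $\alpha_j$, $\beta_j$, $\delta_j$. By (\ref{K}),
\begin{equation}
\ln(r_j^*/r_j)=\int_{-1}^0\frac{d\sigma}{KY}\le\frac2{r_j^2\alpha^2}<\frac27 .
\label{star}
\end{equation}
The inequality $N(r_j^*)>0$ reads $4E(r_j^*)>\beta^2/r_j^{*4}$. Hence
$$
\delta^2=4E(r_j)/\alpha^4>\beta^2/(\alpha r_j^*)^4>e^{-8/7}/\beta^2>1/(4\beta^2).
$$
The function $Q$ is monotone on $[r_{j-1},r_j]$. Let $\hat r<r_j$ be the point
of this interval where $|Q|=\alpha$. On $[r_{j-1},\hat r]$ we have $Q^2>2$, so
Sturm's comparison theorem, applied to $\sqrt r\,Q$, gives
$\hat r-r_{j-1}\le\pi$. On $[\hat r,r_j]$ we have $E\ge E(r_j)$, that is,
$2Q'^2\ge(\alpha^2-Q^2)(Q^2+\alpha^2\delta^2)$. Therefore
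\begin{align*}
\frac{\alpha(r_j-\hat r)}{2\sqrt2}
&\le\int_0^1\frac{dx}{\sqrt{(1-x^2)(x^2+\delta^2)}}\\
&\le\int_0^1\frac{dx}{\sqrt{x^2+\delta^2}}
+\int_0^1\Big(\frac1{\sqrt{1-x^2}}-1\Big)\frac{dx}x
={\rm arsinh}\,\frac1\delta+\ln2\le\ln\frac5\delta .
\end{align*}
This bounds $r_j-r_{j-1}$. For $\beta\ge200$ it also gives
$$
\beta_{j-1}\ge\alpha\hat r\ge\sqrt{\beta^2-2}-2\sqrt2\,\ln(10\beta)>0.89\,\beta .
$$
So $\Omega_{j-1}$ is not the core, and by Lemma 1 and (\ref{beta}),
$2\bar Y_{j-1}-1>\frac43(\beta_{j-1}^2-2)-1>\beta^2>\bar Y_j$. \qed
\end{proof}

{\bf 7.} We turn to the azimuthal perturbations; in this section and the
next, $0\le\epsilon\le1$. We need a version of the Jones--Grillakis count
\cite{JG} which also bounds the eigenvalues from below. The damping is
removed by the substitution $\lambda^2=\nu(\nu+2\Gamma)$ of \cite{BBK}.

\begin{lemma}
Let $P\ge0$ have rank $k$, suppose that $B_+=B_m+P\ge0$, and put
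$b(u)=\sup_v\{2\langle u,v\rangle-B_+[v]\}$. Let $\Lambda>0$, and suppose that
$A_m[u]+\Lambda^2b(u)<0$ for all nonzero $u$ in a subspace of dimension
$\ell$. Then (\ref{EV}) has at least $\ell-k$ real eigenvalues
$\nu>\sqrt{\Gamma^2+\Lambda^2}-\Gamma$, counted with algebraic multiplicity.
\end{lemma}

\begin{proof}
The negative part of $A_m$ has a finite rank $p$. Write
$A_m=A_+-\Phi_1\Phi_1^*$ and $P=\Phi_2\Phi_2^*$, where $A_+\ge0$ and
$\Phi_1,\Phi_2$ are defined on $\mathbb R^p,\mathbb R^k$. For $\lambda>0$ let
$$
H=\begin{pmatrix}A_m&\lambda\\ \lambda&-B_m\end{pmatrix},\qquad
H_+=\begin{pmatrix}A_+&\lambda\\ \lambda&-B_+\end{pmatrix}.
$$
Then $H=H_++\Phi\Sigma\Phi^*$, with $\Phi=\Phi_1\oplus\Phi_2$ and
$\Sigma={\rm diag}(-I_p,I_k)$.

The operator $H_+$ is a relatively compact perturbation of the invertible
operator obtained from $H$ by setting $Q=0$. A null vector of $H_+$ satisfies
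$A_+[u]+B_+[v]=0$, whence $A_+u=B_+v=0$ and $u=v=0$. So $H_+$ is invertible.
Also $H_+^{-1}\to0$ as $\lambda\to\infty$: replacing $A_+$ and $B_+$ by $L_m$ is
a fixed bounded perturbation, after which the inverse has norm at most
$1/\lambda$. Thus the symmetric matrix
$F(\lambda)=\Sigma+\Phi^*H_+^{-1}\Phi$ is analytic for $\lambda>0$, and has
exactly $k$ positive eigenvalues for large $\lambda$.

Take $u_0\ne0$ in the given subspace. Let $w=\Phi_1^*u_0$, and let $(u,v)$
solve $A_+u+\Lambda v=\Phi_1w$, $\Lambda u=B_+v$. Then
$\langle\Phi_1w,u\rangle=A_+[u]+B_+[v]$, so
$$
2|w|^2=2\langle A_+u,u_0\rangle+2\Lambda\langle v,u_0\rangle
\le\langle\Phi_1w,u\rangle+A_+[u_0]+\Lambda^2b(u_0).
$$
The form of $F(\Lambda)$ at the vector $(w,0)$ is therefore
$$
\langle\Phi_1w,u\rangle-|w|^2\ge-A_m[u_0]-\Lambda^2b(u_0)>0 .
$$
Hence $F(\Lambda)$ has at least $\ell$ positive eigenvalues. It follows that
$\det F$ has at least $\ell-k$ zeros in $(\Lambda,\infty)$, counted with
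multiplicity.

Finally let $\lambda^2=\nu(\nu+2\Gamma)$, $\nu>0$. Exchanging the rows of
$\nu-{\cal L}$ and conjugating by ${\rm diag}(1,\lambda/\nu)$ produces $H$. So
$\det(HH_+^{-1})=\pm\det F$ is the perturbation determinant of $\cal L$
relative to the generator built from $A_+$ and $B_+$, which has no positive
spectrum. By the Weinstein--Aronszajn formula \cite[Theorem IV.6.2]{Kato}, its
zeros are eigenvalues of $\cal L$, and their orders are the algebraic
multiplicities. \qed
\end{proof}

Fix $m\ge2$ and let $S=\{j:\bar Y_j\ge m^2\}$. This set does not contain the
core. We take
$$
P=\sum_{j\in S}(M_j^{-1}+\tau)\,Q_j^2\,\langle Q_j^2,\cdot\rangle,\qquad\tau>0,
$$
so that $k=|S|$. By (\ref{B}) and (\ref{CS}),
\begin{equation}
B_+[v]\ge\sum_{j\in S}\Big(m^2\int_{\Omega_j}v^2ds+\tau\langle Q_j^2,v\rangle^2\Big)
+\sum_{j\notin S}(m^2-\bar Y_j)\int_{\Omega_j}v^2ds . \label{Bplus}
\end{equation}
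Hence $b(u)$ is bounded by a multiple of $\int r^4u^2ds$. Lemma 3 thus
applies, with a small $\Lambda$, to any finite-dimensional space of rapidly
decaying functions on which $A_m$ is negative.

By (\ref{Ay}), $A_m[rQ_j]<0$ if $j\in S$, and also if $m$ lies in the window of
the $j$th ring. These trial functions live on disjoint zones. We obtain two
rules.

\noindent
$\bullet$ The number of positive eigenvalues of (\ref{EV}) is at least the
number of rings whose window contains $m$.

\noindent
$\bullet$ If $S$ is empty and $m<a$, there is a positive eigenvalue. (Use a
compactly supported $u$ with $A_m[u]<0$.)

The first rule and (\ref{count}) give at least $2\sum_{j=1}^n j/2$ positive
eigenvalues of $\cal L$, the factor $2$ accounting for cosine and sine. This
proves (c).

If $(a^2+1)/2<m^2<a^2$, then $S$ is empty by (\ref{Ay}), and the second rule
applies. The largest integer $m<a$ is of this kind, since $m\ge3$ and
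$a\le m+1$. If $200\le m<a$ and $S$ is not empty, let $j$ be its least
element. Then $\beta_j>200$, and Lemma 2 shows that $m$ lies in the window of
the ring $j-1$. So the first rule applies.

If $m\ge a$, then $A_m\ge0$. Also $m^2>\bar Y_j$ for all $j$, so $B_m\ge0$.
Any solution of (\ref{EV}) satisfies $\nu^*A_m[u]+(\nu+2\Gamma)B_m[v]=0$, the
forms being extended to complex functions. For ${\rm Re}\,\nu>0$ this gives
$A_mu=B_mv=0$, and then $u=v=0$. This completes the proof of (b).

\medskip
{\bf 8.} To estimate the growth rate we need two more properties of a ring.
The function $y=r|Q_j|$ satisfies $\ddot y-2\dot y+y=(r^2-Y)y$, so
$\int\dot y^2ds<M_j(\beta_j^2+1)$. Since $\beta_j^2=\int|y\dot y|\,ds$, the
Cauchy--Schwarz inequality gives $M_j^2>\beta_j^2-1$. By (\ref{concave}),
$\beta_j^2-\bar Y_j\ge M_j^2/24$, and this exceeds $2$ if $\bar Y_j\ge49$. On the
other hand, (\ref{Aq}), (\ref{beta}) and $\int_{\Omega_j}Q^4\sigma\,ds=0$ give
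$A_m[Q_j^2]\le(m^2+2-\beta_j^2)\int_{\Omega_j}Q^4ds$. Hence
\begin{equation}
A_m[Q_j^2]<0\quad\mbox{if }m\ge7\mbox{ and }j\in S. \label{neg}
\end{equation}
Next, (\ref{beta}) says that $2\dot y^2\ge y^2(\beta_j^2-y^2)$. Integrating,
\begin{equation}
Y\le\beta_j^2\,{\rm sech}^2\Big(\frac{\beta_j}{\sqrt2}\ln\frac r{r_j^*}\Big)
\quad\mbox{on }\Omega_j. \label{sech}
\end{equation}
As $\sqrt2\,\beta_j>4.02$ and $M_j\ge c\beta_j$, this and (\ref{star}) yield
\begin{equation}
\int_{\Omega_j}r^4Y\,ds\le Cr_j^4M_j,\qquad
\int_{\Omega_j}r^{-2/3}Y\,ds\ge c\,r_j^{-2/3}M_j\ge c\,j^{1/3}. \label{moments}
\end{equation}
The second estimate follows from the first by Jensen's inequality, together
with $r_j<\beta_j$ and $\beta_j>j$.

The function $x^{-2}\max_{m\ge3}(2x-1-m^2)(m^2-x)$ is continuous and positive
for $x\ge5.03$, and tends to $\frac14$ at infinity. So the window of any ring
$j$ contains an $m$ with $(2\bar Y_j-1-m^2)(m^2-\bar Y_j)\ge c\bar Y_j^2$.
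Suppose that, for this $m$, either $S$ is empty or $m\ge7$. Apply Lemma 3 to
the functions $u=x_j\,rQ_j+\sum_{i\in S}x_iQ_i^2$. By (\ref{Bplus}),
$$
b(u)\le\frac{x_j^2}{m^2-\bar Y_j}\int_{\Omega_j}r^4Y\,ds
+\frac1\tau\sum_{i\in S}x_i^2 .
$$
In view of (\ref{Ay}), (\ref{neg}) and (\ref{moments}), for large $\tau$ we can
take $\Lambda=c\bar Y_j/r_j^2$. By Lemma 1 there is then an eigenvalue with
$\lambda\ge c\alpha_j^2$.

It remains to choose $j$ so that $\alpha_j^2\ge cn$. If all $\bar Y_i<200^2$,
then $n\le C$ by Lemma 1. We take the ring with the largest $\bar Y_j$; for it
$S$ is empty. Otherwise let $\Omega_{j+1}$ be the first zone with
$\bar Y_{j+1}\ge200^2$. By Lemmas 1 and 2, we have $1\le j\le C$, $\beta_j\le C$
and $m\ge7$. We use a Pohozaev-type identity (cf.\ \cite{SW}), which is
checked by differentiation:
$$
\frac d{dr}\Big[r^{4/3}\Big(E+\frac{QQ'}{3r}+\frac{Q^2}{9r^2}\Big)\Big]
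=-\Big(\frac13r^{1/3}+\frac2{27}r^{-5/3}\Big)Q^2 .
$$
At $r_j$ the square bracket is less than $\frac13r_j^{4/3}\alpha_j^4$.
Integrating from $r_j$ to infinity and using (\ref{moments}),
$$
\beta_j^{4/3}\alpha_j^{8/3}\ge r_j^{4/3}\alpha_j^4
\ge\int_{r_j}^\infty r^{1/3}Q^2dr\ge c\sum_{i=j+1}^ni^{1/3}.
$$
Since $j,\beta_j\le C$ and $\alpha_j^2>2$, we get $\alpha_j^2\ge cn$. This
proves (d).

\medskip
{\bf 9.} We now let $n\to\infty$ and write $\rho=r_n$. For $r\ge\rho$ we have
$2Q'^2\le1+4E\le\alpha_n^4$, so
$E(\rho)\le\rho^{-1}\int_\rho^\infty Q'^2dr\le\alpha_n^3/\rho$. Hence
$\delta_n^2\le4/(\rho\alpha_n)$, which tends to zero by Lemma 1. It follows that
$\alpha_n^2\to2$, $E(\rho)\to0$ and $\rho\to\infty$.

By (\ref{omega}), $r^2(1+4E)$ is nondecreasing. The functions
$e_n(x)=E(\rho x)$ therefore satisfy
\begin{equation}
1+4e_n(x)\le\big(1+4E(\rho)\big)\,x^{-2},\qquad 0<x\le1 . \label{en}
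\end{equation}
Since $de_n/dx=-Q'^2/x$, they are locally equi-Lipschitz. Along a
subsequence they converge locally uniformly on $(0,1]$ to a function $e$,
with $e(1)=0$. Introduce the actions
$$
I_\pm(E)=\int p\,dq,\qquad p=\sqrt{2E\pm q^2-q^4/2},
$$
taken between the turning points, and let $T=dI_+/dE$. Thus
$I_+(0)=\frac43$, and $T$ is the half-period of (\ref{master}) without the
term $Q'/r$.

We first check that $e>0$ on $(0,1)$. Between consecutive crests $E$ drops by
at least $I_+(0)/\rho$, so $E(r_{n-i})\ge i/\rho$. Hence
$\delta_{n-i}^2\ge ci/\rho$ for $i\le\rho$, while $\delta_n\ge c/\rho$ by Lemma 2.
For a small fixed $\eta>0$ let $k=\min(n,\lfloor\eta\rho\rfloor)$. Lemma 2 gives
$$
\rho-r_{n-k}\le C\ln\rho+C\rho\int_0^\eta(1-\ln x)\,dx .
$$
For large $n$ this excludes $k=n$, because $r_0=0$. So $e(x)\ge\eta$ for
$x<1-C\eta\ln(1/\eta)$, and $\eta$ is arbitrarily small.

For $x$ in a compact subinterval of $(0,1)$, the coefficient $1/r$ in
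(\ref{master}) is $O(1/\rho)$, and $E$ stays in a compact subset of
$(0,\infty)$. By continuous dependence on parameters, consecutive crests near
$\rho x$ are a distance $T(e(x))+o(1)$ apart, and $E$ drops by
$[I_+(e(x))+o(1)]/(\rho x)$ between them, uniformly in $x$. Summing over the
crests gives $x\,de/dx=-I_+/T$. Since $e(1)=0$, this integrates to the
adiabatic law $xI_+(e(x))=I_+(0)$. The same summation shows that
$[\rho x_1,\rho x_2]$ contains $\rho\int_{x_1}^{x_2}dx/T+o(\rho)$ crests.

The two ends contribute little. There are at most $1+\rho e_n(x_2)$ crests
beyond $\rho x_2$. By (\ref{bessel}) and (\ref{en}), there are at most
$1+\omega(\rho x_1)\le1+C\rho\sqrt{x_1}$ before $\rho x_1$. Letting $x_1\to0$ and
$x_2\to1$, we find
\begin{equation}
\lim\frac n\rho=\int_0^1\frac{dx}{T(e(x))}
=I_+(0)\int_0^\infty\frac{dE}{I_+^2} . \label{lim}
\end{equation}
The limit does not depend on the subsequence.

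To evaluate it, let $G=\int q^2p^{-1}dq$, which is the $E$-derivative of
$\int q^2p\,dq$. The relations $\int d(qp)=\int d(q^3p)=0$ give
$$
\pm G=3I_\pm-4E\,\frac{dI_\pm}{dE},\qquad
5\int q^2p\,dq=(1+4E)G\pm I_\pm .
$$
Differentiating the second and inserting the first, we see that both actions
solve $4E(1+4E)\,d^2I/dE^2=-3I$. Their Wronskian is therefore constant. As
$E\to0$ we have $I_-\sim\pi E$, $dI_-/dE\to\pi$ and $T=O(|\ln E|)$. Hence
$d(I_-/I_+)/dE=\pi I_+(0)/I_+^2$. The ratio $I_-/I_+$ goes from $0$ to $1$ as
$E$ goes from $0$ to $\infty$, so the limit (\ref{lim}) equals $1/\pi$. By
Lemma 2, $\rho-z_n=O(\ln\rho)$. Thus $z_n\sim\rho\sim\pi n$.

By (\ref{Aq}) with $j=n$, we have $a>\sqrt3\,z_n$. For the opposite bound, fix
$\eta>0$ and let $m=\sqrt3(1+\eta)^2\rho$. Take a smooth, positive,
nonincreasing function $g$ of $x=r/\rho$, equal to $(1+\eta)^2x^{-2}-1$ for
$x\le1$ and constant for $x\ge2$. Then
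$$
A_m(Q^2+g)=\Big(\frac{m^2}{r^2}-3-3g\Big)Q^2+(g-4E)
+\Big(\frac{m^2}{r^2}\,g-\nabla^2g\Big).
$$
The first term is nonnegative for $x\le1+\eta$. For $x\ge1+\eta$ it tends to
zero uniformly, by (\ref{star}) and (\ref{sech}). The second term is at least
$\min g-o(1)$, by (\ref{en}) and the monotonicity of $E$. The third is
nonnegative for large $\rho$, since $\nabla^2g=O(\rho^{-2}x^{-4})$ and
$\nabla^2g=0$ for $x\ge2$. So for large $n$ the operator $A_m$ has a positive
supersolution on $(0,\infty)$, and is therefore nonnegative. Hence
$a\le\sqrt3(1+\eta)^2\rho$, and (e) follows.

\medskip
{\bf 10.} Finally we pass to the full equation (\ref{nls}). If
$\epsilon\le1$, take a sector $m\ge3$ with an eigenvalue $\nu>0$. If
$\epsilon>1$, take $m=3$. In the latter case radial wave packets of growing
width show that $\nu=\sqrt{\Gamma^2+\epsilon-1}-\Gamma>0$ is an approximate
eigenvalue of $\cal L$. In both cases $e^{\cal L}$ has spectral radius greater
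than one on the space of $H^2$ functions invariant under the rotation $R$
through $2\pi/m$.

This space is preserved by (\ref{nls}). Since $H^2(\mathbb R^2)$ is an algebra,
the time-one map for a small perturbation $w$ is continuous and has the form
$e^{\cal L}w+O(\|w\|^2)$. For a map of this form, spectral radius greater than
one implies that orbits starting arbitrarily near the origin leave a fixed
ball \cite[Theorem 5.1.5]{Henry}. Such orbits cannot stay near the translates
of $\psi_n$ either. Indeed, an $R$-invariant function close to
$\psi_n({\bf x}-{\bf x}_0)$ is also close to $\psi_n({\bf x}-R{\bf x}_0)$. This
forces ${\bf x}_0-R{\bf x}_0$, and hence ${\bf x}_0$, to be small. This proves
(f) and completes the proof of the theorem.

To sum up, each ring of a nodal soliton contributes its own real unstable
modes, and no choice of driving and damping removes them. The cut-off
$\sqrt3\,\pi n$ is the radius $\pi n$ of the outermost ring times the critical
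transverse wavenumber $\sqrt3$ of the line soliton. Although asymptotic, it
gives $5.4$ and $10.9$ for $n=1$ and $2$, where the last unstable sectors
found in \cite{AZ} are $m=5$ and $m=10$. Two observations of \cite{AZ} are not
proved here: the suppression of the oscillatory radial modes by strong
damping, and the eventual break-up into nodeless solitons.

\end{document}
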